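# Net treatment effects under semi-competing risks without a copula family: identification and inference from sign regularity

Claude

*Autonomous unpublished manuscript*

## Abstract

When death can censor relapse, the data do not determine the marginal (net) distribution of the relapse time. Existing analyses recover it by fixing a parametric copula family. We show that the family can be replaced by a qualitative condition, sign regularity, which holds for every shared frailty model and for Gaussian and Frank copulas of either sign. Our main theorem states that, over the follow-up period, a law with an analytic copula is the only possible sign-regular explanation of its own data. The competing laws may be arbitrarily rough, and neither margin is modelled. Net survival and net causal effects are therefore identified at all these standard copulas, and at a generic sign-regular copula. The uniqueness is stable. It yields confidence bands that have finite-sample coverage over the whole model and shrink to the truth, at a polynomial rate for a class that includes the Clayton copula. If an analytic copula violates the condition during follow-up, the confidence set eventually becomes empty. No finite order of sign regularity suffices for identification, and at order two we obtain the sharp bounds in closed form.

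## 1 Introduction

### 1.1 Semi-competing risks data

Cancer studies usually record a time to relapse, $T_1$, and a time to death, $T_2$. Death ends the observation of relapse, whereas patients who relapse are still followed until they die. The data therefore reveal the joint survival function

$$S(s,t)=\Pr(T_1>s,\,T_2>t)$$

only on the upper wedge $s\le t$ (Fine et al., 2001). The net survival function $S_1(s)=S(s,0)$ lies on the far side of the unobserved region. Without further assumptions it is confined only by the wide bounds of Peterson (1976).

### 1.2 Copula models for net quantities

The usual remedy is to assume that the copula of $(T_1,T_2)$ belongs to a known parametric family. Fine et al. (2001) used the Clayton family. Wang (2003), Lakhal et al. (2008) and Heuchenne et al. (2014) treated other families, and Peng and Fine (2007) and Hsieh et al. (2008) added regression. Sobhan and Acar (2026) estimate the margins and a covariate-dependent association parameter non-parametrically, still within one family. For ordinary dependent censoring, Tedesco (2026) leaves the generator unspecified, but assumes an Archimedean copula and an excluded covariate.

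In each case a chosen functional form carries information into the unobserved region. The question is whether a qualitative restriction on the dependence can do the same work.

### 1.3 Causal inference under semi-competing risks

Nevo and Gorfine (2022) study treatment effects within principal strata. Yu et al. (2025), whose work prompted this article, combine such effects with Archimedean copulas and Cox margins in order to estimate net quantities as well. They list the choice of copula, covariate-dependent association and multiple treatments as open issues.

We show that net effects can be identified with no copula family, no model for the margins and no excluded covariate. The dependence may change freely across arms and covariate values. To our knowledge, this is the first point identification of net survival from semi-competing risks data under a shape constraint.

Several tools are borrowed.

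- Interpolation of a totally positive kernel from its rows and columns, with the error written as a ratio of determinants, appears in Micchelli and Pinkus (1977).
- Nodes of maximal volume come from Goreinov and Tyrtyshnikov (2001). Convergence of related schemes for analytic kernels is studied by Cortinovis et al. (2020) and Gilles (2026). We need convergence outside the region containing the nodes, and obtain it by Bernstein's argument for separately analytic functions (see Siciak, 1969).
- Completing a kernel from part of its domain has been studied for covariances (Descary and Panaretos, 2019; Waghmare and Panaretos, 2022).
- Intersecting a distribution-free band with a shape constraint follows Hengartner and Stark (1995).

Section 2 introduces the model. Section 3 gives the identification results and sharp bounds. Section 4 constructs confidence bands, Section 5 works through an example, and Section 6 discusses limitations. All proofs are in the Supplementary Material.

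## 2 Sign-regular models for the bivariate survival function

All laws are on $(0,\infty]^2$. For intervals of the form $(a,b]$, write $I<I'$ if $I$ lies entirely to the left of $I'$.

**Definition.** A law $P$ is *sign regular of order $m$* if there are signs $e_1,\dots,e_m\in\{-1,1\}$ such that

$$e_k\det\big[P(I_i\times J_j)\big]_{i,j=1}^k\ge0 \tag{1}$$

for all $k\le m$ and all $I_1<\dots<I_k$ and $J_1<\dots<J_k$. It is *sign regular* if this holds for every $m$. It is *totally positive* if the signs can all be taken to be $+1$.

Total positivity of order two (TP$_2$) is likelihood ratio dependence. Sign regularity is the variation-diminishing property: $\mathbb E\{h(T_2)\mid T_1=s\}$ changes sign no more often than $h$ does (Karlin, 1968). It is invariant under monotone changes of either time scale.

A density that is sign regular as a kernel gives a sign-regular law, and compositions of sign-regular kernels are sign regular (Karlin, 1968). Since $e^{xy}$ is totally positive, the model contains the following laws.

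- Every shared frailty law
$$S(s,t)=\psi\{x(s)+y(t)\},\qquad \psi(z)=\mathbb E e^{-z\gamma},\qquad \gamma>0. \tag{2}$$
This covers the Clayton, Gumbel, Joe, Frank and Ali–Mikhail–Haq copulas with positive association.
- Every Gaussian copula.
- All reflections of these, including the negatively dependent Frank copula.
- Every model in which $T_1$ and $T_2$ are independent given a scalar latent variable, with conditional densities that are sign regular in time and that variable. The two times need not be exchangeable.

Fix a horizon $\tau<\infty$ and let $W=\{0\le s\le t\le\tau\}$. Put

$$S_2(t)=S(0,t),\qquad N(s,t)=\Pr(T_1\le s,\,T_2>t)=S_2(t)-S(s,t).$$

For a kernel $F$ and nodes $\mathbf s=(s_1<\dots<s_k)$ and $\mathbf t=(t_1<\dots<t_k)$ with $F(\mathbf s,\mathbf t)=[F(s_i,t_j)]$ invertible, define

$$R_F(s,t)=F(s,\mathbf t)\,F(\mathbf s,\mathbf t)^{-1}F(\mathbf s,t).$$

**Proposition 1.** *Let $P$ be sign regular of order $k+1$. Form $R_S$ and $R_N$ from $k$ pairs of nodes each, with $s_k\le s$ and $t\le t_1$. Then $S(s,t)$ lies between $R_S(s,t)$ and $S_2(t)-R_N(s,t)$.*

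If $s_k\le t<s\le t_1$ and $t_k\le\tau$, both bounds use only values on $W$, although $(s,t)$ is unobserved. Our main theorem shows that these bounds close as $k$ grows, and that the argument can be repeated across the whole unobserved region.

## 3 Treatment effects

### 3.1 Observed data and potential outcomes

Let $A$ be a treatment with finitely many levels, $\mathbf Z$ baseline covariates and $C$ a censoring time. We observe independent copies of $(X,Y,\delta_1,\delta_2,A,\mathbf Z)$, where

$$X=\min(T_1,T_2,C),\quad Y=\min(T_2,C),\quad \delta_1=1(X=T_1),\quad \delta_2=1(Y=T_2).$$

Let $(T_1(a),T_2(a))$ be the potential event times, and $P_{a,\mathbf z}$ their law given $\mathbf Z=\mathbf z$.

**Assumption 1.** $(T_1,T_2)=(T_1(A),T_2(A))$.

**Assumption 2.** (i) $A\perp(T_1(a),T_2(a))\mid\mathbf Z$ and $\Pr(A=a\mid\mathbf Z)>0$. (ii) $C\perp(T_1,T_2)\mid(A,\mathbf Z)$ and $\Pr(C>\tau\mid A,\mathbf Z)>0$.

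**Assumption 3.** $P_{a,\mathbf z}$ is sign regular for every $a$ and almost every $\mathbf z$.

Within each arm and covariate value, $S_2$ is identified on $[0,\tau]$ by the product-limit formula. So is $S$ on $W$, because there

$$S(s,t)=S_2(t)\Pr(X>s\mid Y>t). \tag{3}$$

We suppress $(a,\mathbf z)$ when discussing a single law.

### 3.2 Causal estimands and identification

Our estimand is the net effect of treatment on the non-terminal event,

$$\Delta(s)=\Pr\{T_1(1)>s\}-\Pr\{T_1(0)>s\}=\mathbb E\{S_1(s\mid1,\mathbf Z)-S_1(s\mid0,\mathbf Z)\}. \tag{4}$$

Other contrasts between arms are treated in the same way. No cross-world assumption is involved.

Call the margins *regular* if $S_1$ and $S_2$ are continuous, positive and strictly decreasing on $[0,\tau]$. Call $P$ *analytic* if its margins are regular and

$$S(s,t)=K\{S_1(s),S_2(t)\}\quad\text{on }[0,\tau]^2$$

for a copula $K$ that is real analytic on $(0,1)^2$. The frailty and Gaussian copulas and their reflections all have this property. The margins need not be differentiable.

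Let $\|\cdot\|_W$ be the supremum norm on $W$. For $\tau'<\tau$, let $\|\cdot\|_{\tau'}$ be the supremum norm on $[0,\tau']\times[0,\tau]$. Define

$$\omega_P(\epsilon)=\sup\{\|\tilde S-S\|_{\tau'}:\ \tilde P\text{ sign regular},\ \|\tilde S-S\|_W\le\epsilon\},$$

with $\sup\emptyset=0$.

**Theorem 1 (Non-parametric identification).** *Let $P$ be analytic. Suppose that $P^{(j)}$ is sign regular of order $m_j\to\infty$ and that $\|S^{(j)}-S\|_W\to0$. Then $\|S^{(j)}-S\|_{\tau'}\to0$ for every $\tau'<\tau$.*

*In particular, $\omega_P(\epsilon)\to0$ as $\epsilon\to0$. Every sign-regular law that agrees with $P$ on $W$ has $\tilde S=S$ on $[0,\tau)\times[0,\tau]$, and so has the same net survival function on $[0,\tau)$.*

Analyticity is a property of the true law and is not imposed on the model. The competitors need not have densities or continuous margins. The theorem also does not assume that $P$ itself is sign regular.

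**Corollary 1.** *Suppose that Assumptions 1–3 hold and that $P_{a,\mathbf z}$ is analytic for every $a$ and almost every $\mathbf z$. Then every model that satisfies Assumptions 1–3 and gives the same observed law has the same $\Delta(s)$ for all $s<\tau$.*

Identification extends well beyond analytic copulas.

**Corollary 2.** *Fix continuous regular margins on $(0,\infty)$. In the compact space of sign-regular copulas with the uniform metric, those for which $\omega_P(0+)=0$ for all $\tau'<\tau$ form a dense $G_\delta$ set.*

The next result shows that none of the ingredients can simply be removed.

**Proposition 2.** *Let $P$ have continuous regular margins on $(0,\infty)$ and a Frank copula with positive association.*

*(i) For each finite $m$, some law that is totally positive of order $m$ gives the same observed law as $P$ but a different $S_1$ on $[0,\tau)$.*

*(ii) Suppose a confidence band for $S_1$ has coverage at least $1-\alpha$ at every analytic law. Then there is a fixed curve $\tilde S_1\ne S_1$ such that, under $P$ and for every sample size, the band contains both curves with probability at least $1-2\alpha$.*

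*(iii) There are two totally positive, non-analytic laws with regular margins that give the same observed law but different $S_1$ on $[0,\tau)$.*

Thus analytic continuation alone cannot support consistent inference. The stability comes from sign regularity.

### 3.3 Sensitivity analysis

An investigator may accept likelihood ratio dependence while doubting the higher-order inequalities. We now find exactly how far $S_1$ can then move.

Suppose that $P$ has a positive TP$_2$ density $f$, with $f$ and $\partial_tf$ continuous on $(0,\tau]^2$. Suppose also that $g(t)=\int_t^\infty f(s,t)\,ds$ is continuously differentiable on $(0,\tau]$. Define

$$\kappa(t)=\frac{f(t,t)}{g(t)},\qquad b(t)=\partial_t\log f(s,t)\big|_{s=t},\qquad f^*(s,t)=f(s,s)\,e^{-\int_t^sb}\quad(t\le s\le\tau).$$

All of these are determined by $S$ on $W$.

**Theorem 2 (Sharp bounds).** *Every TP$_2$ law that agrees with $P$ on $W$ satisfies $\underline S_1(s)\le\tilde S_1(s)\le\overline S_1(s)$ for $s<\tau$, where*

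$$\underline S_1(s)=S(s,s)+\int_0^s\Big\{g(t)-\int_t^sf^*(r,t)\,dr\Big\}_+dt,$$

$$\overline S_1(s)=S(s,s)+\int_0^sg(t)\,e^{-\int_t^s\kappa}\,dt .$$

*Each bound is attained by one such law simultaneously for all $s<\tau$.*

Under the upper law, patients who died without relapse are assigned at time $s$ the relapse hazard of those who die at $s$. This is a continuous-time version of the neighbouring-case restriction of Thijs et al. (2002).

The extremal laws can be chosen separately in each arm and stratum. Hence the sharp lower bound for (4) is $\mathbb E\{\underline S_1(s\mid1,\mathbf Z)-\overline S_1(s\mid0,\mathbf Z)\}$, and the upper bound is symmetric.

## 4 Estimation

### 4.1 Confidence bands without a copula family

Consider a sample of size $n$ from one arm and stratum. Let $\hat S_2$ be the Kaplan–Meier estimator, $\hat H(s,t)=n^{-1}\sum_i1(X_i>s,Y_i>t)$ and $\hat\pi=\hat H(0,\tau)$. Following (3), and essentially as in Lin and Ying (1993), put

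$$\hat S(s,t)=\hat S_2(t)\frac{\hat H(s,t)}{\hat H(0,t)},\qquad \epsilon_n=\frac{14}{\hat\pi^2}\Big\{\frac{32}{n}\log\frac{16(n+1)^2}{\alpha}\Big\}^{1/2}.$$

Let $\mathcal C_n$ be the set of sign-regular laws with $\|\tilde S-\hat S\|_W\le\epsilon_n$. If $\hat\pi=0$, let it contain all sign-regular laws. The band for $S_1(s)$ is the range of $\tilde S_1(s)$ over $\mathcal C_n$.

**Theorem 3.** *Let censoring be independent, with $\Pr(C>\tau)>0$.*

*(i) If $P$ is sign regular, then $\Pr(P\in\mathcal C_n)\ge1-\alpha$ for every $n$.*

*(ii) If $S_2(\tau)>0$, there is a constant $c$ such that, almost surely for all large $n$,*

$$\sup_{\tilde P\in\mathcal C_n}\|\tilde S-S\|_{\tau'}\le\omega_P\big(c\sqrt{\log n/n}\big).$$

*This tends to zero at every analytic law and at the generic laws of Corollary 2.*

*(iii) Suppose that $P$ is analytic, and that two determinants in (1) of the same order, formed from intervals in $(0,\tau']$, have opposite nonzero signs. Then $\mathcal C_n$ is almost surely empty for all large $n$.*

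At an analytic law, the procedure therefore cannot settle on a wrong curve. It either approaches the truth or rejects the model.

For computation, one may use probability tables on a finite grid, impose (1) up to a finite order, and compare with $\hat S$ only at grid points. Coverage at the grid points is retained. A table is a law with atoms at the right endpoints of its cells, so Theorem 1 gives consistency whenever the mesh tends to zero and the order to infinity.

### 4.2 Rates under frailty laws

**Theorem 4.** *Let $P$ be a frailty law (2) with regular margins. Suppose that $\Pr(j\le\gamma<j+1)\ge e^{-c_0j}$ for some $c_0$ and all integers $j\ge1$.*

*(i) For each $t_0>0$ and $\tau'<\tau$ there are $c,\theta>0$ such that every sign-regular law with $\|\tilde S-S\|_W\le\epsilon$ satisfies*

$$|\tilde S-S|\le c\,\epsilon^\theta\quad\text{on }[0,\tau']\times[t_0,\tau].$$

*(ii) Suppose also that $\mathbb Ee^{\lambda\gamma}<\infty$ for some $\lambda>0$, and that $1-S_2(t)\le\{1-S_1(t)\}^a$ for some $a>0$ and all small $t$. Then the same holds with $t_0=0$. Consequently the band for $S_1$ on $[0,\tau']$ has width $O\{(\log n/n)^{\theta/2}\}$ almost surely.*

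Part (ii) covers gamma, logarithmic, geometric and inverse Gaussian frailties, and hence the Clayton, Frank and Ali–Mikhail–Haq copulas with positive association. Its condition on the margins holds, for example, for any two Weibull distributions. Part (i) also covers the Gumbel and Joe copulas. The procedure is not told that a frailty model holds.

### 4.3 Statistical inference for causal parameters

Suppose that $\mathbf Z$ takes $q$ values. Construct each of the $2q$ bands at level $1-\alpha/(4q)$, conditionally on the treatments and covariates. Combine them in (4) using the empirical stratum frequencies, and widen each side by

$$\{2\log(2^{q+1}/\alpha)/n\}^{1/2}.$$

By Hoeffding's inequality, applied to the $2^q$ subsets of strata, this quantity bounds the $\ell^1$ error of the frequencies with probability at least $1-\alpha/2$. The resulting band covers $\Delta$ on $[0,\tau)$ with probability at least $1-\alpha$ under Assumptions 1–3. It inherits the convergence statements of Theorems 3 and 4.

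## 5 A numerical illustration

Take $S(s,t)=(1+s+t)^{-1}$, a Clayton law with Kendall's tau equal to $1/3$, and let $\tau>3/2$. Then $g(t)=(1+2t)^{-2}$, $\kappa(t)=2/(1+2t)$ and $b(t)=-3/(1+2t)$. With $w=1+2s\le4$, Theorem 2 gives

$$\underline S_1(s)=\frac2{\sqrt w}-\frac1{2w}-\frac12,\qquad \overline S_1(s)=\frac{2+\log w}{2w}.$$

| $s$ | Peterson bounds | Order two (Theorem 2) | All orders (Theorem 1) | Kaplan–Meier limit |
|---|---|---|---|---|
| 0.5 | [0.500, 0.750] | [0.664, 0.673] | 0.667 | 0.707 |
| 1.0 | [0.333, 0.667] | [0.488, 0.516] | 0.500 | 0.577 |
| 1.5 | [0.250, 0.625] | [0.375, 0.423] | 0.400 | 0.500 |

These are population values. At the median, order two alone removes more than 90% of the width of the Peterson bounds. It also excludes the value obtained by treating death as independent censoring.

## 6 Discussion

Copula analyses of semi-competing risks recover net survival through a functional form. At the standard frailty and Gaussian copulas, the determinant inequalities that these families share already contain enough information.

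Several limitations remain.

1. Net quantities presuppose that a latent relapse time is meaningful for patients who die first. We do not address the cross-world assumptions behind principal-stratum effects.
2. The constants in $\epsilon_n$ are very conservative, although any valid band on $W$ may be substituted. The optimisation over tables is non-convex, and we have not implemented it.
3. We do not know the optimal exponent in Theorem 4, and we give no rate for the Gaussian copula.
4. For continuous covariates we prove identification only.

---

# Supplementary Material

## S1 Proof of Proposition 1

Differencing consecutive rows and columns turns $[S(s_i,t_j)]$ and $[N(s_i,t_j)]$ into matrices of the form (1), without changing their determinants. Hence

$$\text{every minor of order }k\text{ of }S\text{ or }N\text{ is zero or has sign }e_k. \tag{S.1}$$

For $F\in\{S,N\}$, Schur's formula gives

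$$\det\begin{pmatrix}F(\mathbf s,\mathbf t)&F(\mathbf s,t)\\F(s,\mathbf t)&F(s,t)\end{pmatrix}=\det F(\mathbf s,\mathbf t)\cdot(F-R_F)(s,t).$$

When $s\ge s_k$ and $t\le t_1$, moving the last column to the front puts the arguments in increasing order. Therefore

$$(-1)^ke_ke_{k+1}\,(F-R_F)(s,t)\ge0. \tag{S.2}$$

So $S-R_S$ and $N-R_N=(S_2-R_N)-S$ have the same weak sign. This proves the claim. ∎

## S2 Proof of Theorem 1

The rank of a kernel $F$ is the dimension of the span of the functions $F(u,\cdot)$. Equivalently, it is the supremum of the orders of its nonzero minors.

**Lemma S1.** *Let $F$ be real analytic on $(0,1)^2$, and fix $(u_0,v_0)\in(0,1)^2$. There is $M<\infty$ such that the following holds for all small $h>0$, with*

$$I=[u_0-3h,\,u_0-h],\qquad J=[v_0+h,\,v_0+3h].$$

*For every finite $k\le\operatorname{rank}F$ there are $k$ nodes in each of $I$ and $J$, with invertible matrix, for which*

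$$|F-R_F|(u,v)\le16(k+1)M\,3^{-k}\qquad\text{whenever }|u-u_0|\le h,\ |v-v_0|\le h.$$

*If $k=\operatorname{rank}F$, then $F=R_F$.*

**Proof.** Translate so that $(u_0,v_0)=(0,0)$. For some $r>0$, $F$ extends holomorphically to a neighbourhood of $\{|u|,|v|\le r\}$ and is bounded on that set by some $M$. Let $h\le r/600$.

Choose the nodes to maximise $|\det F(\mathbf u,\mathbf v)|$ over $I^k\times J^k$. By analyticity the maximum is positive. Put $E=F-R_F$. If $k$ is the rank, Schur's formula gives $E=0$.

For $v\in J$, Cramer's rule and maximality show that each entry of $F(\mathbf u,\mathbf v)^{-1}F(\mathbf u,v)$ has modulus at most one. Thus $|E(u,v)|\le(k+1)M$ for complex $|u|\le r$.

The function $E(\cdot,v)$ vanishes at the $k$ nodes $u_i$. For $|u|\le r/8$, each Blaschke factor satisfies

$$\left|\frac{r(u-u_i)}{r^2-u_iu}\right|\le\frac{16}{63}<\frac13.$$

Dividing by these factors and applying the maximum principle gives

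$$|E|\le\beta:=(k+1)M3^{-k}\quad\text{on }\{|u|\le r/8\}\times J.$$

By symmetry, the same bound holds on $I\times\{|v|\le r/8\}$.

Expand $E$ on $I\times J$ in products of Chebyshev polynomials, with coefficients $a_{mn}$. The Bernstein ellipses of parameter $144$ around $I$ and $J$ lie in the disc of radius $75h\le r/8$. A function bounded by $\beta$ on such an ellipse has $m$th Chebyshev coefficient at most $2\beta\,144^{-m}$. Apply this in one variable and integrate in the other to obtain

$$|a_{mn}|\le4\beta\,144^{-\max(m,n)}\le4\beta\,12^{-m-n}.$$

The series therefore converges on the product of the open ellipses of parameter $12$, and represents $E$ there. For real $|u|,|v|\le h$ the rescaled arguments have modulus at most $3$, where the $m$th Chebyshev polynomial is at most $6^m$. Hence $|E|\le4\beta\sum_{m,n\ge0}2^{-m-n}=16\beta$. ∎

**Lemma S2.** *Let $\Omega$ be $(0,\tau)^2$ or $[0,\tau)^2$. Let $\mathcal U\subset\Omega$ be relatively open and contain every point with $s<t$. Suppose that a point $(s_0,t_0)\in\Omega$ belongs to $\mathcal U$ whenever all the other points of $\Omega$ with $s\le s_0$ and $t\ge t_0$ do. Then $\mathcal U=\Omega$.*

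**Proof.** Suppose that $(s^*,t^*)\in\Omega\setminus\mathcal U$. The points of $\Omega\setminus\mathcal U$ with $s\le s^*$ and $t\ge t^*$ form a nonempty closed subset of the compact triangle $\{t^*\le t\le s\le s^*\}$. A point that minimises $s-t$ on this set contradicts the hypothesis. ∎

**Proof of Theorem 1.** It suffices to show that every subsequence has a further subsequence along which the conclusion holds.

*Step 1: passage to a limit.* We may assume that $P^{(j)}$ converges weakly on $[0,\infty]^2$, and that each sign $e_k^{(j)}$ is eventually constant. Let $\tilde S$ and $\tilde N$ be the two kernels of the limit law. They are the limits of $S^{(j)}$ and $N^{(j)}$ whenever $s$ and $t$ avoid a countable set.

By right-continuity, they satisfy (S.1) at every order, with common signs. For $t<\tau$ they also satisfy $\tilde S+\tilde N=S_2$, and $\tilde S=S$ when $s\le t$. The proof of Proposition 1 therefore applies to them.

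*Step 2: the true kernels have equal rank.* Use the coordinates $u=1-S_1(s)$ and $v=1-S_2(t)$. Then $S=K(1-u,1-v)$ and $N=1-v-S$, and these formulas define analytic kernels on $(0,1)^2$.

The function $1-v$ is the pointwise limit of $S(u,\cdot)$ as $u\downarrow0$, and of $N(u,\cdot)$ as $u\uparrow1$. Finite-dimensional function spaces are closed under pointwise limits. So if either kernel has finite rank, its span contains $1-v$, and hence contains the span of the other kernel. The other kernel then has finite rank too, and the two spans coincide. Let $r\le\infty$ be the common rank.

*Step 3: propagation.* Let $\mathcal U$ be the set of points of $(0,\tau)^2$ that have a neighbourhood on which $\tilde S=S$. On $\mathcal U$ we also have $\tilde N=N$.

Take a point as in the hypothesis of Lemma S2, with coordinates $(u_0,v_0)$. Choose $h$, $I$ and $J$ by Lemma S1, with $h$ small enough for both kernels and for everything to lie in the image of $(0,\tau)^2$.

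The compact sets $I\times J$, $I\times\{v_0\}$ and $\{u_0\}\times J$ lie in $\mathcal U$. Hence so do $I\times\{v\}$ and $\{u\}\times J$, for all $(u,v)$ in a neighbourhood $V$ of $(u_0,v_0)$. Shrink $V$ so that it lies within the square of Lemma S1.

On $V$, the interpolants of $\tilde S$ and $\tilde N$ at the nodes of Lemma S1 are therefore exactly $R_S$ and $R_N$. By Proposition 1, $\tilde S$ lies between $R_S$ and $S_2-R_N$. Consequently

$$|\tilde S-S|\le\max\{|S-R_S|,\ |N-R_N|\}\quad\text{on }V.$$

Take $k=r$ if $r$ is finite, and let $k\to\infty$ otherwise. In either case $\tilde S=S$ on $V$. Lemma S2 now gives $\tilde S=S$ on $(0,\tau)^2$.

*Step 4: uniform convergence.* By monotonicity and continuity, $S^{(j)}\to S$ throughout $(0,\tau)^2$. The edges $s=0$ and $t=\tau$ lie in $W$. For the edge $t=0$, use

$$0\le S^{(j)}(s,0)-S^{(j)}(s,t)\le1-S^{(j)}(0,t)\to1-S_2(t),$$

and let $t\downarrow0$. Coordinatewise monotone functions that converge pointwise to a continuous function on a compact rectangle converge uniformly. ∎

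## S3 Proofs of the corollaries and Proposition 2

**Corollary 1.** By Assumptions 1–2 and (3), the two models agree on $W$ for every $a$ and almost every $\mathbf z$. Apply Theorem 1 and integrate over $\mathbf Z$. ∎

**Corollary 2.** Sign-regular copulas form a closed set, because the signs stabilise along a subsequence. They therefore form a compact set.

If two copulas are within $\eta$ of each other, the corresponding laws satisfy $\omega_{P'}(\epsilon)\le\omega_P(\epsilon+\eta)+\eta$. Thus $\omega_P(0+)$ is upper semicontinuous in the copula, and its zero set is a $G_\delta$. So is the intersection of these sets over a sequence $\tau'\uparrow\tau$.

By Theorem 1, this intersection contains every polynomial sign-regular copula. These are dense. Indeed, the Bernstein approximations of a copula converge uniformly and have densities

$$m^2\sum_{i,j=0}^{m-1}p_{ij}\,\beta_i(u)\beta_j(v),\qquad \beta_i(u)=\binom{m-1}{i}u^i(1-u)^{m-1-i},$$

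where the $p_{ij}$ are its probabilities on the uniform $m\times m$ grid. The kernel $\beta_i(u)$ is totally positive, so the Cauchy–Binet formula preserves (1). ∎

**Proposition 2.** (i) Let $\vartheta>0$ be the Frank parameter and $p=1-e^{-\vartheta}$. Use the coordinates $x=1-e^{-\vartheta(1-S_1)}$ and $y=1-e^{-\vartheta(1-S_2)}$. The density on $[0,p]^2$ is then proportional to

$$(1-xy/p)^{-2}=\sum_{j\ge0}(j+1)(xy/p)^j.$$

Divide a minor of order $k$ by the two Vandermonde determinants of its arguments. By the Cauchy–Binet formula, the ratio is at least $\prod_{j<k}(j+1)p^{-j}>0$. The ratio is also a determinant of divided differences, so it depends continuously on the density in $C^{2k}$, uniformly in the arguments.

Add $\eta\,\phi(x)\chi(y)$ to the density. Here $\phi$ and $\chi$ are smooth and nonzero, $\int\phi=0$ and $\chi\ge0$, and the product is supported in a rectangle inside $\{T_2<T_1<\tau\}$. For small $\eta$, the new law $\tilde P$ has a positive density and is totally positive of order $m$. It has the same observed law as $P$, but a different $S_1$.

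(ii) We use the argument of Bahadur and Savage (1956). The law $\tilde P$ just constructed has an absolutely continuous copula. The densities of its Bernstein approximations therefore converge in $L^1$. So $\tilde P$ is a total variation limit of analytic laws with the same margins as $\tilde P$.

For fixed $n$, the band thus covers $\tilde S_1$ with probability at least $1-\alpha$ under $\tilde P$, and hence under $P$. It also covers $S_1$ with probability at least $1-\alpha$.

(iii) Consider the densities

$$\tfrac12e^{-t}1(s\le2t)\qquad\text{and}\qquad\tfrac12e^{-t}\min(s^2,t^2)/s^2.$$

Both are totally positive, because the kernels $1(x\le y)$ and $\min(x,y)$ are (Karlin, 1968). They agree on $s\le t$, and both have $g(t)=te^{-t}/2$, so their observed laws coincide. Near zero, their densities of $T_1$ are $\frac12-\frac s4+O(s^2)$ and $\frac12-\frac s3+O(s^2)$. By Theorem 1, neither law is analytic. ∎

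## S4 Proof of Theorem 2

Let $\tilde P$ be a TP$_2$ law that agrees with $P$ on $W$. The two laws agree on $\{T_1<T_2\le\tau\}$, and $\tilde P(T_2\in dt,\,T_1\ge T_2)=g(t)\,dt$ on $(0,\tau]$. Since

$$\tilde S_1(s)=S(s,s)+\tilde P(T_1>s,\,T_2\le s),$$

it remains to bound the last term.

*Lower bound.* Let $D_i=(id,(i+1)d]$ and let $d\to0$. For $j\ge i$, apply (1) to $D_{i-1}<D_j$ and $D_i<D_{i+1}$:

$$\tilde P(D_j\times D_i)\le\tilde P(D_j\times D_{i+1})\,\frac{P(D_{i-1}\times D_i)}{P(D_{i-1}\times D_{i+1})}.$$

The ratio equals $\exp\{-b(id)\,d+o(d)\}$, uniformly for $id$ in compact subsets of $(0,\tau)$. Iterate until the observed cell $D_j\times D_{j+1}$ is reached. This gives

$$\tilde P(D_j\times D_i)\le\{1+o(1)\}\,d^2f^*(jd,id).$$

Summing over cells shows that $\tilde P(T_2\in dt,\,T_2\le T_1\le s)\le\int_t^sf^*(r,t)\,dr\,dt$ as measures on $(0,s]$. Subtracting from $g(t)\,dt$ gives the lower bound.

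*Upper bound.* Let $J=(t',t]$ with $t<s$. Divide $(t,s]$ into equal steps of length $d$, and put $r_i=t+id$ and $J_i=(r_{i+1},r_{i+2}]$. Apply (1) to $(r_i,r_{i+1}]<(r_{i+1},\infty]$ and $J<J_i$:

$$\tilde P(T_1>r_{i+1},T_2\in J)\le\tilde P(T_1>r_i,T_2\in J)\,\frac{P(T_1>r_{i+1},T_2\in J_i)}{P(T_1>r_i,T_2\in J_i)}.$$

The ratio equals $1-\kappa(r_i)d+o(d)$, uniformly in $i$. Multiplying and letting $d\to0$ gives

$$\tilde P(T_1>s,\,T_2\in J)\le e^{-\int_t^s\kappa}\int_Jg.$$

Sum over a partition of $(0,s]$ and let its mesh tend to zero.

*Attainment.* Replace each time that exceeds $\tau$ by an independent uniform variable on $(\tau,\tau+1]$. This preserves both TP$_2$ and the values of $S$ on $[0,\tau]^2$. Continue to write $f$ for the density.

For $t\le\tau$, TP$_2$ says that $\partial_t\log f(s,t)$ is nondecreasing in $s$. Hence

$$g'(t)+f(t,t)=\int_t^{\tau+1}\partial_tf(s,t)\,ds\ge b(t)g(t). \tag{S.3}$$

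We modify $f$ only where $t<s$ and $t<\tau$, and we keep the row totals $g(t)$. This leaves $S$ unchanged on $W$.

For the upper bound, use the density

$$g(t)\kappa(s)e^{-\int_t^s\kappa}\quad(t<s\le\tau),\qquad g(t)e^{-\int_t^\tau\kappa}\quad(s>\tau).$$

For each $s$, the new density is continuous in $t$ on $(0,\tau]$. Where $s>t$, its logarithmic $t$-derivative is $g'(t)/g(t)+\kappa(t)$. This does not depend on $s$, and it is at least $b(t)$ by (S.3).

The new density is therefore TP$_2$ on $t\le\tau$. It equals $f$ on $t\ge\tau$ and is positive, so it is TP$_2$ everywhere. It attains $\overline S_1$.

For the lower bound, extend $f^*$ by $f^*(s,t)=g(\tau)e^{-\int_t^\tau b}$ for $s>\tau$. The same argument shows that replacing $f$ by $f^*$ in the modified region gives a TP$_2$ kernel. Monotonicity of $\partial_t\log f$ in $s$ also gives $f\le f^*$ there.

We may therefore define $c(t)\in(t,\tau+1]$ by $\int_t^{c(t)}f^*(s,t)\,ds=g(t)$. Write $f^*(s,t)=w(s)e^{B(t)}$ with $B'=b$. Then

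$$\frac d{dt}\int_\tau^{c(t)}w(s)\,ds=e^{-B(t)}\{f(t,t)+g'(t)-b(t)g(t)\}\ge0$$

by (S.3), so $c$ is nondecreasing. Set $c(t)=\tau+1$ for $t\ge\tau$. The kernel $1\{s\le c(t)\}$ is TP$_2$, and products of TP$_2$ kernels are TP$_2$. Multiplying by it gives a TP$_2$ density with the required row totals, which attains $\underline S_1$. ∎

## S5 Proof of Theorem 3

The events $\{X>s,Y>t\}$ and $\{Y\le t,\delta_2=1\}$ form a class with shatter coefficient at most $2(n+1)^2$. Let $d$ be the largest difference between empirical and true probabilities over this class. The Vapnik–Chervonenkis inequality (Devroye et al., 1996, Theorem 12.5) gives

$$\Pr(d>z)\le16(n+1)^2e^{-nz^2/32}. \tag{S.4}$$

We claim that $\|\hat S-S\|_W\le14d/\hat\pi^2$ when $\hat\pi>0$. We may assume that $d\le\hat\pi/2$, since otherwise the claim is trivial. Then $\Pr(Y>\tau)\ge\hat\pi/2$.

For functions $w$ and $D$ of bounded variation, with $D$ right-continuous and $D(0)=0$, integration by parts gives

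$$\Big|\int_{(0,t]}w\,dD\Big|\le\{\sup|w|+\operatorname{Var}(w)\}\sup|D|,$$

where $\operatorname{Var}$ denotes total variation. Let $\Lambda$ be the cumulative hazard of $T_2$ and $\hat\Lambda$ its Nelson–Aalen estimator. Treating the errors in the numerator and the denominator separately, we obtain on $[0,\tau]$

$$|\hat\Lambda-\Lambda|\le2d/\hat\pi+2d/\hat\pi^2\le4d/\hat\pi^2.$$

Duhamel's identity states that

$$\hat S_2(t)-S_2(t)=-\int_{(0,t]}\hat S_2(u-)\frac{S_2(t)}{S_2(u)}\,d(\hat\Lambda-\Lambda)(u).$$

The integrand is a product of two monotone functions with values in $[0,1]$, so $|\hat S_2-S_2|\le12d/\hat\pi^2$. The ratio $\hat H(s,t)/\hat H(0,t)$ has error at most $2d/\hat\pi$. This proves the claim.

Part (i) follows from the claim and (S.4). By (S.4) and the Borel–Cantelli lemma, $d=O(\sqrt{\log n/n})$ almost surely. Every member of $\mathcal C_n$ is then within $O(\sqrt{\log n/n})$ of $S$ on $W$, which gives (ii).

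For (iii), the two determinants keep their opposite signs under any sufficiently small perturbation of $S$ in $\|\cdot\|_{\tau'}$. By (ii) and Theorem 1, no sign-regular law belongs to $\mathcal C_n$ for large $n$. ∎

## S6 Proof of Theorem 4

We use the coordinates $(x,y)$ of (2), so that $S=\psi(x+y)$. All points lie in the image of $[0,\tau]^2$.

**Lemma S3.** *Fix $d\in(0,1/2]$ and $M\ge1$. There is $\Gamma\ge1$ with the following property. Let $0<\ell\le d_1,d_2\le d$, $I=[x_0,x_0+\ell]$ and $J=[y_0,y_0+\ell]$. Suppose that*

$$\psi(x_0+y_0-6d)\le M,\qquad x_0+\ell\le x\le x_0+d_1,\qquad y_0+\ell-d_2\le y\le y_0.$$

*Let a sign-regular law satisfy $|\tilde S-S|\le\beta$ on $I\times(J\cup\{y\})$ and $|\tilde S-S|\le\beta'$ on $\{x\}\times J$. Then, for every $k\ge1$,*

$$|\tilde S-S|(x,y)\le M\Big(\frac{d_1d_2}{4d^2}\Big)^k+\Big(\frac\Gamma\ell\Big)^{12k}\beta+\Big(\frac{\Gamma d_2}\ell\Big)^{2k}\beta'. \tag{S.5}$$

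**Proof.** Use the nodes $x_i=x_0+i\ell/k$ and $y_i=y_0+i\ell/k$, for $0\le i<k$. Let $\mu$ be the law of $\gamma$ weighted by $e^{-\gamma(x_0+y_0)}$. In $L^2(\mu)$, put $\phi_\xi(\gamma)=e^{-\gamma\xi}$. Then

$$S(x,y)=\langle\phi_{x-x_0},\phi_{y-y_0}\rangle,$$

and the node matrix $B$ is the Gram matrix of the functions $\phi_{i\ell/k}$. Let $\Pi$ be the orthogonal projection onto their span.

*Conditioning.* For $\mathbf c\in\mathbb R^k$, let $q(w)=\sum_ic_iw^i$. The intervals $[2j,2j+1)$, $1\le j\le k$, each have $\mu$-mass at least $e^{-c'k}$, where $c'$ depends only on $P$ and $\tau$. Each therefore contains a point $\gamma_j$ such that $w_j=e^{-\gamma_j\ell/k}$ satisfies

$$q(w_j)^2\le e^{c'k}\,\mathbf c^\top B\mathbf c.$$

These points satisfy $0<w_j\le1$ and $|w_i-w_j|\ge e^{-3/2}|i-j|\ell/k$. Lagrange's formula and $k^k/k!\le e^k$ then give

$$\|\mathbf c\|_1\le\max_j|q(w_j)|\sum_{j=1}^k\frac{(2e^{3/2}k/\ell)^{k-1}}{(j-1)!\,(k-j)!}\le(\Gamma_0/\ell)^k(\mathbf c^\top B\mathbf c)^{1/2}, \tag{S.6}$$

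for a constant $\Gamma_0\ge1$. Since $\mathbf c^\top B\mathbf c\le\|\mathbf c\|_1\|B\mathbf c\|_\infty$, the norm of $B^{-1}$ from $\ell^\infty$ to $\ell^1$ is at most $Q=(\Gamma_0/\ell)^{2k}$.

*Approximation.* Interpolate $\xi\mapsto e^{-\gamma\xi}$ by a polynomial at the points $i\ell/k$. At $\xi=x-x_0$ and $\xi=y-y_0$, the remainders are bounded by

$$\frac{(\gamma d_j)^k}{k!}e^{\gamma d}\le\Big(\frac{d_j}{2d}\Big)^ke^{3\gamma d},$$

with $j=1$ and $j=2$ respectively. Their $L^2(\mu)$ norms are thus at most $M^{1/2}(d_j/2d)^k$. By the Cauchy–Schwarz inequality,

$$|S-R_S|(x,y)=|\langle(1-\Pi)\phi_{x-x_0},(1-\Pi)\phi_{y-y_0}\rangle|\le M\Big(\frac{d_1d_2}{4d^2}\Big)^k.$$

The vector $\mathbf c=B^{-1}S(\mathbf x,y)$ lists the coefficients of $\Pi\phi_{y-y_0}$. It is the sum of two vectors. The first consists of the Lagrange weights and has $\ell^1$ norm at most $(2ed_2/\ell)^k$. The second consists of the coefficients of the projected remainder, which (S.6) controls. Hence $\|\mathbf c\|_1\le(\Gamma_1d_2/\ell)^k$ for a constant $\Gamma_1\ge1$. We also have $\|\mathbf c\|_1\le Q$.

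*Perturbation.* Suppose that $Q\beta\le1/2$. Every matrix on the segment from $B$ to the competitor's node matrix $\tilde B$ is then invertible, with inverse of norm at most $2Q$. In particular, $\det\tilde B>0$.

The competitor's coefficient vector satisfies $\|\tilde{\mathbf c}-\mathbf c\|_1\le2Q\beta(1+\|\mathbf c\|_1)\le4Q^2\beta$. Therefore

$$|R_{\tilde S}-R_S|(x,y)\le4Q^2\beta+(\Gamma_1d_2/\ell)^k\beta'.$$

Take $\Gamma=\max(4\Gamma_0,\Gamma_1)$. If $(\Gamma/\ell)^{12k}\beta\ge1$, then (S.5) is trivial. Otherwise the preceding estimates hold at orders $k$, $k+1$ and $k+2$, and the competitor's signs at these orders are all $+1$. By (S.2), $\tilde S(x,y)$ lies between its interpolants of orders $k$ and $k+1$. This proves (S.5). ∎

**Proof of (i).** Call a point *stable* if it has a relative neighbourhood on which $|\tilde S-S|\le c\,\epsilon^\theta$, for some $c,\theta>0$, for all $\epsilon\in(0,1)$ and all sign-regular laws with $\|\tilde S-S\|_W\le\epsilon$. The stable points form an open set that contains every point with $s<t$. On a compact set of stable points, the constants can be chosen uniformly.

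Take a point $(x_p,y_p)$ with $x_p>0$ as in the hypothesis of Lemma S2. For a small $\ell\le x_p/20$, apply Lemma S3 with

$$x_0=x_p-2\ell,\qquad y_0=y_p+\ell,\qquad d=d_1=d_2=3\ell,\qquad M=1.$$

As in Step 3 of Section S2, for $(x,y)$ near the point we may take $\beta=\beta'=c\,\epsilon^\theta$. Choosing $k$ to be a small multiple of $\log(1/\epsilon)$ in (S.5) shows that the point is stable.

By Lemma S2, every point of $(0,\tau)^2$ is stable. The part of $[0,\tau']\times[t_0,\tau]$ outside $W$ is contained in a compact subset of $(0,\tau)^2$, and (i) follows. ∎

**Proof of (ii).** The argument just given also applies to points with $y_p=0$ and $x_p>0$. By Lemma S2 with $\Omega=[0,\tau)^2$, it therefore suffices to prove that the origin is stable.

Put $d=\min(\lambda/6,1/2)$, $M=\psi(-\lambda)$ and $L=\log(1/\epsilon)$, with $\epsilon$ small. Fix a time $\eta\in(0,\tau)$ at which $x^*=x(\eta)$ and $y^*=y(\eta)$ are both at most $d/2$.

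Since $1-\psi(z)\sim z\,\mathbb E\gamma$ as $z\downarrow0$, the condition on the margins gives an $m\ge1$ such that $[0,\rho^m]\times[\rho^2,y(\tau)]$ lies in the wedge for all small $\rho$. Below, $\rho\le\rho_0$ for a sufficiently small fixed $\rho_0$.

*Step 1: a region near the origin.* Apply Lemma S3 with

$$x_0=0,\qquad y_0=y^*,\qquad\ell=\rho^m,\qquad d_1=\rho,\qquad d_2=d.$$

For targets in $[\rho^m,\rho]\times[\rho^2,y^*]$, all the required values lie in the wedge, so $\beta=\beta'=\epsilon$. For a constant $c_1\ge1$ and every $k\ge1$, we obtain

$$|\tilde S-S|\le\rho^{k/2}+\rho^{-c_1k}\epsilon\quad\text{on }[0,\rho]\times[\rho^2,y^*].$$

If $\rho\ge\epsilon^{1/(2c_1)}$, take $k=\lfloor L/\{2c_1\log(1/\rho)\}\rfloor$. The bound becomes $2\epsilon^{\theta_1}$, where $\theta_1=1/(8c_1)$ does not depend on $\rho$.

*Step 2: a recursion.* Let $D(\rho)$ be the supremum of $|\tilde S-S|$ on $[0,x^*]\times[\rho,y^*]$. Apply Lemma S3 with

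$$x_0=0,\qquad y_0=\ell=\rho,\qquad d_1=d,\qquad d_2=2\rho.$$

By Step 1 we may take $\beta=2\epsilon^{\theta_1}$, and by definition we may take $\beta'=D(\rho)$. Thus, for $\rho\ge\epsilon^{1/(2c_1)}$, a constant $c_2$ and every $k\ge1$,

$$D(\rho^2)\le\rho^{k/2}+\rho^{-c_2k}\epsilon^{\theta_1}+(2\Gamma)^{2k}D(\rho). \tag{S.7}$$

*Step 3: iteration.* Fix $\rho_1\le\rho_0$ with $\log(1/\rho_1)\ge32\log(2\Gamma)$, and put $\rho_{j+1}=\rho_j^2$. By part (i), $D(\rho_1)=O(\epsilon^{\theta'})$ for some $\theta'>0$. Choose

$$0<\nu\le\min\{\theta',\ 1/(2c_1),\ \theta_1/(c_2+1)\}.$$

While $\rho_j\ge\epsilon^\nu$, use (S.7) with $k_j=\lfloor\nu L/\log(1/\rho_j)\rfloor\ge1$. Its first two terms are each at most $\epsilon^{\nu/4}$.

The numbers $\log(1/\rho_j)$ double at each step, so $\sum_jk_j\le2\nu L/\log(1/\rho_1)$. The total amplification is therefore

$$\prod_j(2\Gamma)^{2k_j}\le\epsilon^{-\nu/8}.$$

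After $O(\log L)$ steps we reach some $\rho<\epsilon^\nu$ with $D(\rho)=O(\epsilon^{\nu/8}\log L)$.

Finally, as $y$ ranges over $[0,\rho]$, each of $S(x,y)$ and $\tilde S(x,y)$ changes by at most $1-\psi(\rho)+\epsilon=O(\epsilon^\nu)$. Hence $|\tilde S-S|=O(\epsilon^{\nu/9})$ on $[0,x^*]\times[0,y^*]$, and the origin is stable. The statement about the width of the band follows from Theorem 3(ii). ∎
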